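\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ta}{\tilde a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Fl}{Fl}

\title{\bf Exact local models for the gaps in the Nekrasov partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resum the effective twisted superpotential of $U(N)$ gauge theory, with fundamental or adjoint matter, near an arbitrary resonance $a_i-a_j\in\hbar\mathbf{Z}$. We show that it is exactly the critical value of the superpotential of a sigma model on a partial flag variety, deformed by a holomorphic function which is computed by a convergent iteration. The K\"ahler parameters are found in closed form. This proves a conjecture of Gorsky, Milekhin and Sopenko and extends it to all orders in the instanton parameter, to theories with matter and to five dimensions. For $U(2)$ we obtain a single formula for all the poles at a given resonance, which proves and sharpens the resummation ansatz used in the literature. For $U(N)$ we describe the split vacua and the level splitting.
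\end{abstract}

\tableofcontents

\section{Introduction}

The low-energy dynamics of a four-dimensional $\mathcal{N}=2$ gauge theory is governed by the Seiberg--Witten prepotential \cite{SW}, which Nekrasov computed as a limit of a sum over Young diagrams \cite{Nek}. If only one parameter $\ep$ of the $\Omega$-background is sent to zero and the other, $\hbar$, is kept, the same sum gives the effective twisted superpotential $\W$ of a two-dimensional $\mathcal{N}=(2,2)$ theory. Nekrasov and Shatashvili identified $\W$ with the Yang--Yang function of a quantum integrable system \cite{NS}. This system is the periodic Toda chain for the pure $U(N)$ theory and the elliptic Calogero--Moser model for the $\mathcal{N}=2^*$ theory.

The instanton expansion of $\W$ fails where the spectrum of the integrable system has gaps. At the resonances $a_i-a_j\in\hbar\mathbf{Z}\setminus\{0\}$ its coefficients have poles of unbounded order. Building on work of Beccaria \cite{Bec}, Gorsky, Milekhin and Sopenko \cite{GMS} proposed that these poles sum up to branch cuts. For $U(2)$ they inferred from the first instanton orders a family of functions $g^{(n)}_k$ which collect the poles at the $n$-th resonance, and recognized the $\mathbf{CP}^1$ sigma model in the leading one. For pure $U(N)$ they conjectured that the local model is a sigma model on a partial flag variety, with K\"ahler parameters to be determined. They checked this for the resonance $a_i=(i-1)\hbar$, in a scaling limit $\hbar\to\infty$.

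In this paper we prove the conjecture for every resonance, in a form which involves no limit. Let $\q$ be the instanton parameter. Suppose that the $a_i/\hbar$ form clusters of sizes $k_1,\dots,k_l$, with integer distances $n_s$ between neighboring clusters. We show that $\W$ is, up to elementary and regular terms, the critical value of
\[
\W_{\Fl}+\Delta .
\]
Here $\W_{\Fl}$ is the superpotential of the linear sigma model for $\Fl_{(k_1,\dots,k_l)}$, with explicit K\"ahler parameters $z_s\propto\q^{n_s}$. The function $\Delta$ is holomorphic in $\q$, in the twisted masses and in the gauge invariant two-dimensional fields, on a fixed neighborhood of the resonance. All the poles, at every instanton order, therefore come from a finite-dimensional extremization problem. A scaling limit cannot capture this in general: $z_s$ has mass dimension $k_s+k_{s+1}$, so all the $z_s$ survive a common rescaling only if $n_s/(k_s+k_{s+1})$ does not depend on $s$.

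Our starting point is the saddle point description of $\W$ due to Poghossian \cite{Pog}, developed further in \cite{FMPP,FP,NPS}. These equations are known to truncate to those of a two-dimensional model at the root of the Higgs branch \cite{CDHL}. At a resonance they do not truncate. They become the vacuum equations of an infinite linear quiver, and the main step is to integrate out all but $l-1$ of its nodes with uniform bounds.

Previous work on the resummation concerns rank one. The ansatz of \cite{GMS} was studied for classical conformal blocks in \cite{AL,AGL}. Bonelli, Gavrylenko, Pedroni and Tanzini \cite{BGPT} inserted it into the blow-up equations, which then determine the functions $g^{(n)}_k$ one after another for $SU(2)$ with fundamental or adjoint matter. They list higher rank and five dimensions as open problems. Jeong and Pedroni \cite{JP} extended this method to wave functions. To our knowledge, the ansatz and the general form of $g_k^{(n)}$ have not been derived for all $n$ and $k$. Here both follow from one formula, eq.~\eqref{U2}. At higher rank, Jeong \cite{Jeong} obtained split Toda levels exactly on the resonant locus from surface defects. Our argument also shows that the instanton series of $\W$ converges for any $N$. For the classical torus block, in a range of parameters, this was proved in \cite{DGP}. For convergence at $\ep\neq0$ see \cite{ABT,LF}.

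Section 2 fixes the conventions and recalls the saddle point equations. In section 3 we state and derive the local model. In section 4 we apply it to the $U(2)$ and $U(N)$ theories. Section 5 treats partial resonances, light flavors and five dimensions. The appendices contain a proof of the saddle point formula and a check beyond the leading order.

\section{Generalities on the twisted superpotential}

We consider the $U(N)$ theory with either $N_f$ fundamental hypermultiplets of masses $\mu_f$, where $0\le N_f\le 2N$, or one adjoint hypermultiplet of mass $\mu$. Our conventions are those of \cite{GMS}, in units $\hbar=1$. In the pure theory $\q=\Lambda^{2N}$.

\subsection{Instanton partition function}

Let $\lambda$ be a set of $N$ Young diagrams with rows $\lambda_{i,0}\ge\lambda_{i,1}\ge\dots$. Introduce the characters
\begin{equation}
\mathcal{E}=\sum_i e^{a_i},\qquad
\mathcal{V}=\sum_{i,r}\sum_{t=0}^{\lambda_{i,r}-1}e^{a_i+r\hbar+t\ep},\qquad
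\mathcal{M}=\sum_f e^{\mu_f},
\end{equation}
\begin{equation}
\mathcal{T}^{pure}=\mathcal{E}\mathcal{V}^*+e^{\ep+\hbar}\mathcal{V}\mathcal{E}^*-(1-e^{\ep})(1-e^{\hbar})\mathcal{V}\mathcal{V}^* ,
\end{equation}
where the star changes the signs of the weights. For the two kinds of matter put $\mathcal{T}=\mathcal{T}^{pure}-\mathcal{M}\mathcal{V}^*$ and $\mathcal{T}=(1-e^{\mu})\mathcal{T}^{pure}$ respectively. Then
\begin{equation}
Z^{inst}=\sum_\lambda \q^{|\lambda|}\,e(\mathcal{T}),\qquad e\Bigl(\sum\pm e^{w}\Bigr)=\prod w^{\mp1}.
\end{equation}
The superpotential is $\W=\W^{pert}+\W^{inst}$, where $\W^{inst}=\lim_{\ep\to0}\ep\log Z^{inst}$ order by order in $\q$, and
\begin{equation}
\W^{pert}=-\frac12\log\q\sum_i a_i^2+\sum_{i,j}\varpi(a_i-a_j)+\dots,\qquad \varpi'(x)=\log\Gamma(1+x).
\end{equation}
The dots are the one-loop terms of the matter fields. By the Matone relation \cite{Mat,FFMP}, the energy of the integrable system is $E=-\q\,\p_\q\W$.

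\subsection{Nekrasov--Shatashvili limit}
\label{sec:saddle}

Following \cite{Pog}, restrict the sum to diagrams with $\lambda_{i,r}=0$ for $r\ge\bar r_i$. This does not affect the terms of order up to $\min_i\bar r_i$. For $0\le r<\bar r_i$ put
\[
\xi_{i,r}=\xi^0_{i,r}+\ep\lambda_{i,r},\qquad \xi^0_{i,r}=a_i+r,\qquad b_i=a_i+\bar r_i ,
\]
and let $\mathcal{X},\mathcal{X}_0,\mathcal{B}$ be the characters with weights $\xi,\xi^0,b$. Since $(1-e^\ep)\mathcal{V}=\mathcal{X}_0-\mathcal{X}$ and $(1-e^\hbar)\mathcal{X}_0=\mathcal{E}-\mathcal{B}$, we have
\begin{equation}
\label{K}
\mathcal{T}=\frac{\mathcal{K}(\mathcal{X}_0)-\mathcal{K}(\mathcal{X})}{1-e^{-\ep}},\qquad
\mathcal{K}^{pure}(\mathcal{X})=\mathcal{B}\mathcal{X}^*-e^{\hbar}\mathcal{X}\mathcal{B}^*+(1-e^{\hbar})\mathcal{X}\mathcal{X}^*,
\end{equation}
with $\mathcal{K}=\mathcal{K}^{pure}-\mathcal{M}\mathcal{X}^*$ or $\mathcal{K}=(1-e^\mu)\mathcal{K}^{pure}$. Write $\mathcal{K}=\sum\pm e^{w}$, drop the weights which do not depend on $\xi$, and let $w^0$ be the value of $w$ at $\xi^0$. The Yang--Yang function is
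\begin{equation}
\label{YY}
\Y(\xi)=\log\q\sum(\xi-\xi^0)+\sum_w\pm\bigl(L(w)-L(w^0)\bigr),\qquad L(w)=w\log w-w .
\end{equation}
Differentiating it gives
\begin{equation}
\label{dY}
\exp\frac{\p\Y}{\p\xi}=-\q\,\frac{M(x)}{Y(x)Y(x+1)}\bigg|_{x=\xi},\qquad
Y(x)=\prod_i(x-b_i)\prod_{\xi'}\frac{x-\xi'}{x-\xi'-1},
\end{equation}
where for the two kinds of matter
\begin{equation}
\label{M}
M(x)=(-1)^N\prod_f(\mu_f-x)\qquad\text{or}\qquad M(x)=Y(x-\mu)\,Y(x+1+\mu).
\end{equation}

Assume that $a_i-a_j\notin\mathbf{Z}$ for $i\ne j$ and that no weight $w^0$ containing a mass vanishes. Then the equations $\exp(\p\Y/\p\xi)=1$ have a solution $\xi=\xi^0+O(\q)$, holomorphic in $\q$. The superpotential of the truncated sum is the corresponding critical value of $\Y$, so that
\begin{equation}
\label{size}
\q\,\p_\q\W^{inst}=\sum(\xi-\xi^0).
\end{equation}
These facts are known \cite{Pog,FMPP,FP,NPS}. We include a short proof in Appendix~\ref{app:saddle}.

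\section{Exact two-dimensional description}

\subsection{Local model}

Fix integers $\ta_1\le\dots\le\ta_N$ and put $a_i=\ta_i+m_i$ with small $m_i$. A common shift of the $a_i$ can be absorbed in the $\mu_f$. Until section~\ref{sec:gen} we assume $\mu_f,\mu\notin\mathbf{Z}$. Let $h_1<\dots<h_l$ be the distinct values of the $\ta_i$, let $k_s$ be their multiplicities, and put
\[
N_s=k_1+\dots+k_s,\qquad N_0=0,\qquad n_s=h_{s+1}-h_s .
\]

The linear sigma model for $\Fl_{(k_1,\dots,k_l)}$ has gauge group $U(N_1)\times\dots\times U(N_{l-1})$, with scalars $\sigma^{(s)}_\alpha$. The twisted masses are $\sigma^{(l)}_i=m_i$. The gauge invariant coordinates are the coefficients of the polynomials
\[
A_s(x)=\prod_{\alpha=1}^{N_s}\bigl(x-\sigma^{(s)}_\alpha\bigr),\qquad A_0=1 .
\]
We write $\tr A$ for the sum of the roots of $A$. The superpotential of the model is
\begin{equation}
\label{WFl}
\W_{\Fl}=\sum_{s=1}^{l-1}\Bigl[\log\bigl((-1)^{N_{s-1}}z_s\bigr)\tr A_s-\sum_{\alpha,\alpha'}L\bigl(\sigma^{(s)}_\alpha-\sigma^{(s+1)}_{\alpha'}\bigr)\Bigr].
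\end{equation}
The vector multiplets contribute only signs, which are absorbed in $z_s$. We choose
\begin{equation}
\label{z}
z_s=-\q^{n_s}\prod_{j=h_s}^{h_{s+1}-1}\varphi_j,\qquad
\varphi_j=\frac{M_j}{y_j\,y_{j+1}},\qquad
y_j=\prod_{i:\ \ta_i\ne j}(j-\ta_i),
\end{equation}
where
\[
M_j=(-1)^N\prod_f(\mu_f-j)\qquad\text{or}\qquad M_j=\prod_i(j-\mu-\ta_i)(j+1+\mu-\ta_i).
\]
For the pure theory with $\ta_i=i-1$ this gives $z_s=(-1)^N\q/\bigl(s!(s-1)!(N-s)!(N-s-1)!\bigr)$, which is the value found in \cite{GMS}.

We call the point $\sigma=m=\q=0$ the origin. The main result of the paper is the following.

\medskip
\noindent{\it There is a function $\Delta$, holomorphic in $\q$ and in the coefficients of $A_1,\dots,A_l$ near the origin, with $\Delta=\p\Delta/\p\sigma=0$ at the origin, such that for distinct small $m_i$
\begin{equation}
\label{main}
\boxed{\ \W^{inst}(a,\q)=\cS(\sigma_*)-\W_{\Fl}(\sigma^0)-\Delta(\sigma^0)\big|_{\q=0},\qquad \cS=\W_{\Fl}+\Delta .\ }
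\end{equation}
Here $\sigma^0$ is the classical vacuum $\sigma^{(s)}_\alpha=m_\alpha$, and $\sigma_*$ is the critical point of $\cS$ which tends to $\sigma^0$ as $\q\to0$. The instanton series converges to the right-hand side for small $\q$.}
\medskip

In \eqref{main} we set $L(0)=0$. The branches of the logarithms in the terms $\alpha=\alpha'$ of \eqref{WFl} are chosen so that $\exp(\p\cS/\p\sigma)=1$ becomes $\p\cS/\p\sigma=0$. All other branches are the same at $\sigma_*$ and $\sigma^0$. The radius of convergence of the series depends on $m$, but the domain of $\Delta$ does not. Thus \eqref{main} continues $\W^{inst}$ through the resonance.

The subtracted terms combine with the perturbative part. For $\ta_i<\ta_j$ the singular part of $\varpi(a_i-a_j)$ is $-L(m_i-m_j)$. These are exactly the singular terms of $\W_{\Fl}(\sigma^0)$, because $L(w)+L(-w)$ is linear in $w$. At $\sigma^0$ we also have $\sum_s n_s\tr A_s=\sum_i(h_l-\ta_i)m_i$. Hence
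\begin{equation}
\label{full}
\W=\cS(\sigma_*)-E_{cl}\log\q+\mathcal{R}(m),\qquad
E_{cl}=\frac12\sum_i(\ta_i^2+m_i^2)+h_l\sum_i m_i ,
\end{equation}
where $\mathcal{R}$ is holomorphic at $m=0$ and independent of $\q$.

The rest of this section is the derivation of \eqref{main}. We group the variables $\xi$ into the nodes of a long quiver, solve the equations at most of the nodes, and reconstruct $\Delta$ from the remaining equations.

\subsection{The long quiver}

Take an integer $J>h_l$ and the cutoffs $\bar r_i=J-\ta_i$. The variable $\xi_{i,r}$ is close to the integer $j=\ta_i+r$, which we call its level. For $h_1\le j<J$ let $Q_j(x)$ be the monic polynomial whose roots are the $\xi-j$, with $\xi$ of level $j$. Put $Q_j=1$ for $j<h_1$ and $Q_j=A_l$ for $j\ge J$. Then
\[
Y(x)=\prod_j\frac{Q_j(x-j)}{Q_{j-1}(x-j)} .
\]
We separate the factors which are singular near a given level by defining
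\begin{equation}
\label{f}
Y_j(x)=Y(x+j)\,\frac{Q_{j-1}(x)}{Q_j(x)},\qquad f_j(x)=\frac{M(x+j)}{Y_j(x)\,Y_{j+1}(x)} .
\end{equation}
For a root $\sigma$ of $Q_j$, eq.~\eqref{dY} reads
\begin{equation}
\label{dYj}
\exp\frac{\p\Y}{\p\sigma}=-\q f_j(\sigma)\,\frac{Q_{j-1}(\sigma)}{Q_{j+1}(\sigma)} ,
\end{equation}
so the saddle point satisfies
\begin{equation}
\label{bethe}
Q_{j+1}+\q f_jQ_{j-1}\equiv0\pmod{Q_j},\qquad h_1\le j<J .
\end{equation}
Congruences are understood in the ring of functions holomorphic on a disc $|x|\le\rho$. We take $4\rho$ smaller than $1$ and than the distance from the masses to $\mathbf{Z}$, and write $\|\cdot\|$ for the maximum norm on this disc.

Put $j_s=h_{s+1}-1$ for $s<l$ and $j_l=J$. The degree of $Q_j$ is $N_s$ for $h_s\le j\le j_s$. We identify
\[
A_s=Q_{j_s} .
\]
We call the levels $j_1,\dots,j_{l-1}$ \emph{active} and the levels $h_s\le j<j_s$, $s=1,\dots,l$, \emph{passive}. At a passive level $Q_j$ and $Q_{j+1}$ have the same degree, and we use $\delta_j=Q_j-Q_{j+1}$ as the variable, so that $Q_j=A_s+\delta_j+\dots+\delta_{j_s-1}$. We work in the domain
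\begin{equation}
\label{domain}
\|A_s-x^{N_s}\|<\eta,\qquad \|\delta\|:=\sum_j\|\delta_j\|<\eta ,
\end{equation}
with $\eta$ so small that all roots of all $Q_j$ lie in $|x|<\rho/2$. The number $\eta$, the constants $C$ below and the allowed range of $\q$ do not depend on $j$ or $J$.

We need one estimate. In the domain \eqref{domain} the $f_j$ are holomorphic in $x$ and in the coefficients of the polynomials, have no zeros in the disc, and obey
\begin{equation}
\label{bound}
\|f_j\|\le C .
\end{equation}
To see this, let a superscript $0$ on $Y_j$ and $f_j$ denote their values when all roots vanish. Then $Y_j^0(x)=\prod_{\ta_i\ne j}(x+j-\ta_i)$ and $f_j^0(0)=\varphi_j$. The $f^0_j$ have no zeros in the disc, and they are uniformly bounded because their numerators have degree at most $2N$. Next,
\begin{equation}
\label{logY}
\log\frac{Y_j(x)}{Y^0_j(x)}=\sum_{j'\ne j}\Bigl[\sum_{Q_{j'}(\sigma)=0}-\sum_{Q_{j'-1}(\sigma)=0}\Bigr]G_{j-j'}(\sigma),\qquad
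G_p(\sigma)=\log\frac{x+p-\sigma}{x+p}.
\end{equation}
The functions $G_p$ and $G_p'$ are bounded for $|x|,|\sigma|\le\rho$, uniformly in $p\neq0$. If $j'-1$ is passive, the term with index $j'$ equals
\[
-\frac{1}{2\pi i}\oint_{|\sigma|=\rho}G'_{j-j'}\,\log\Bigl(1-\frac{\delta_{j'-1}}{Q_{j'-1}}\Bigr)d\sigma=O(\|\delta_{j'-1}\|).
\]
The only other terms are the $l$ terms with $j'=h_s$, so \eqref{logY} is bounded. The same argument applies to the adjoint factors in \eqref{M}, with $p$ shifted by $-\mu$ or $1+\mu$. Thus $\log(f_j/f_j^0)$ is holomorphic and bounded, which proves the claim.

\subsection{Integrating out the passive levels}

A function $g$ on the disc can be divided by $Q_j$, with the polynomial remainder
\[
\rem(g,Q_j)(x)=\frac1{2\pi i}\oint_{|y|=\rho}\frac{g(y)}{Q_j(y)}\,\frac{Q_j(y)-Q_j(x)}{y-x}\,dy .
\]
The remainder and the quotient depend holomorphically on $Q_j$ and have norms at most $C\|g\|$.

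For a passive level $h_s\le j<j_s$ put $\psi_j=A_{s-1}$ if $j=h_s$, and $\psi_j=\delta_{j-1}$ otherwise. Modulo $Q_j$ we have $Q_{j+1}\equiv-\delta_j$ and $Q_{j-1}\equiv\psi_j$. The passive equations \eqref{bethe} therefore become
\begin{equation}
\label{fix}
\delta_j=\q\,\rem(f_j\psi_j,Q_j).
\end{equation}
The sum $\sum_j\|\psi_j\|$ is bounded in the domain \eqref{domain}. By \eqref{bound}, the right-hand side is a holomorphic map from the ball $\|\delta\|<\eta$ to the ball $\|\delta\|\le C|\q|$. By the Cauchy inequality its derivative is $O(\q)$ on the ball $\|\delta\|\le\eta/2$, so for small $\q$ it is a contraction there. Hence \eqref{fix} has a unique solution in this ball. The solution is obtained by iteration and is holomorphic in $(A_1,\dots,A_l,\q)$. Nothing here requires the roots to be distinct.

On this solution write $\delta_j=\q f_j\psi_j-t_jQ_j$. Induction on $j$ gives
\begin{equation}
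\label{decay}
\|\delta_j\|,\ \|t_j\|\le(C|\q|)^{j-h_s+1}.
\end{equation}

\subsection{Vacuum equations}

The active equations contain $Q_{j_s\pm1}$, which we now express through $A_{s\pm1}$. For $h_s\le j<j_s$ we claim that
\begin{equation}
\label{lin}
\delta_j=\theta_jQ_j+\beta_jA_{s-1},
\end{equation}
where $\theta_{h_s}=-t_{h_s}$, $\beta_{h_s}=\q f_{h_s}$ and
\begin{equation}
\theta_{j+1}=\frac{\q f_{j+1}\theta_j}{1-\theta_j}-t_{j+1},\qquad
\beta_{j+1}=\frac{\q f_{j+1}\beta_j}{1-\theta_j}.
\end{equation}
For $j=h_s$ this is the definition of $t_j$. For the inductive step, substitute $Q_j=Q_{j+1}+\delta_j$ in \eqref{lin}, solve for $\delta_j$, and insert the result in $\delta_{j+1}=\q f_{j+1}\delta_j-t_{j+1}Q_{j+1}$. The recursion also shows that $\theta_j$ obeys the bound \eqref{decay} with a larger $C$. Therefore
\[
D_s(x)=\prod_{j=h_s}^{j_s-1}(1-\theta_j)=1+O(\q)
\]
uniformly in $J$.

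Equation \eqref{lin} says that $Q_{j+1}=(1-\theta_j)Q_j-\beta_jA_{s-1}$. Reducing all these relations modulo $A_{s-1}$, and the last one modulo $A_s$, we get
\[
A_s\equiv D_s\,Q_{h_s}\pmod{A_{s-1}},\qquad
D_s\,Q_{j_s-1}\equiv A_{s-1}\prod_{j=h_s}^{j_s-1}\q f_j\pmod{A_s}.
\]
Both hold trivially if $j_s=h_s$. Since $j_s+1=h_{s+1}$, eq.~\eqref{dYj} at a root $\sigma$ of $A_s$ becomes
\begin{equation}
\label{U}
\exp\frac{\p\Y}{\p\sigma}=z_s\,U_s(\sigma)\,\frac{A_{s-1}(\sigma)}{A_{s+1}(\sigma)},\qquad
U_s=\frac{D_{s+1}}{D_s}\prod_{j=h_s}^{h_{s+1}-1}\frac{f_j}{\varphi_j},
\end{equation}
with $z_s$ given by \eqref{z}. The function $U_s$ is holomorphic in $(x,A,\q)$ and has no zeros. At the origin $U_s(0)=1$, and we choose $\log U_s(0)=0$ there. The active equations are
\begin{equation}
\label{vac}
A_{s+1}\equiv z_s\,U_s\,A_{s-1}\pmod{A_s},\qquad s=1,\dots,l-1 .
\end{equation}
For $U_s=1$ the right-hand side of the first formula in \eqref{U} is $\exp(\p\W_{\Fl}/\p\sigma)$.

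\subsection{The deformation}
\label{sec:Delta}

It remains to show that the $U_s$ come from a single holomorphic function. Put
\begin{equation}
\label{v}
v=\sum_{s=1}^{l}\ \sum_{j=h_s}^{j_s-1}(\tr Q_j-\tr A_s).
\end{equation}
By \eqref{decay}, $v/\q$ is holomorphic and uniformly bounded. If $A_s^0$ denotes $A_s$ at $\sigma^0$, then
\begin{equation}
\label{size2}
\sum(\xi-\xi^0)=v+\sum_{s=1}^{l-1}n_s(\tr A_s-\tr A_s^0).
\end{equation}
At fixed $m$ consider the one-form
\begin{equation}
\label{Theta}
\Theta=v\,\frac{d\q}{\q}+\sum_{s<l}\sum_\alpha\log U_s(\sigma^{(s)}_\alpha)\,d\sigma^{(s)}_\alpha
=v\,\frac{d\q}{\q}-\sum_{s<l}\oint_{|x|=\rho}\frac{dx}{2\pi i}\,\log U_s(x)\,\frac{dA_s(x)}{A_s(x)} ,
\end{equation}
where $dA_s$ is the variation of the coefficients of $A_s$. The second expression shows that $\Theta$ is holomorphic in these coefficients and bounded uniformly in $J$.

The form $\Theta$ is closed. By analyticity it is enough to check this on an open set. Take $A_1,\dots,A_l$ with simple roots and pairwise coprime, and take $\q\ne0$ small. Then every $Q_j$ has simple roots, and $Q_{h_s}$ is coprime to $A_{s-1}$. At a passive level, \eqref{bethe} and $f_j\neq0$ show that a common root of $Q_{j+1}$ and $Q_j$ would also be a root of $Q_{j-1}$. Descending to $j=h_s$ gives a contradiction. Thus no weight $w$ in \eqref{YY} vanishes, and $\Y$ is locally holomorphic.

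Now restrict $\Y$ to the solution of \eqref{fix}. Its derivatives along the passive roots lie in $2\pi i\mathbf{Z}$. By \eqref{U} and \eqref{size2},
\[
d(\Y-\W_{\Fl})=\Theta-\sum_{s<l}n_s\tr A_s^0\,\frac{d\q}{\q}+\dots,
\]
where the dots are differentials of roots with constant coefficients in $2\pi i\mathbf{Z}$. Hence $d\Theta=0$. We define
\begin{equation}
\label{Delta}
\Delta=\int\Theta ,
\end{equation}
integrating from $\sigma=\q=0$ at fixed $m$, along a straight segment in the space of coefficients and $\q$. This function is holomorphic, and $\Delta=\p\Delta/\p\sigma=0$ at the origin. The critical point equations of $\cS=\W_{\Fl}+\Delta$ are \eqref{vac}.

Let the $m_i$ be distinct. At $\q=0$ the equations \eqref{vac} read $A_{s+1}(\sigma^{(s)}_\alpha)=0$, and their Jacobian at $\sigma^0$ is triangular and invertible. So $\sigma_*$ exists, is unique and is holomorphic for small $\q$. The saddle point of section~\ref{sec:saddle} solves \eqref{fix} and \eqref{vac}, so by uniqueness its active part is $\sigma_*$. By \eqref{size} and \eqref{size2}, the two sides of \eqref{main} have the same derivative in $\q$. Both tend to zero with $\q$, the right-hand side being $O(\q\log\q)$. This proves \eqref{main} for the truncated sum.

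Finally we remove the cutoff. The system \eqref{fix} with cutoff $J$ is obtained from one with a larger cutoff by setting $\delta_j=0$ for $j\ge J$ and dropping the corresponding equations. By \eqref{decay} this changes $\Theta$ only at order $\q^{J-h_l}$ and higher. So each Taylor coefficient of $\Delta$ and $U_s$ in $\q$ is independent of $J$ for large $J$. These functions are uniformly bounded on a fixed domain, and therefore they converge to holomorphic limits. The coefficients of $\W^{inst}$ also stabilize. Thus \eqref{main} holds at $J=\infty$ order by order. Its right-hand side is holomorphic at $\q=0$, because its derivative $\q\,\p_\q$ is the holomorphic function \eqref{size2}, which vanishes there. This completes the derivation.

\section{Resummation and level splitting}

\subsection{$U(2)$ theory}

Take $\ta=(0,n)$ and $m_1=-m_2=m/2$. In terms of $\nu=a_2-a_1$ we have $m=n-\nu$. There is one field $\sigma$ and one K\"ahler parameter $z=c\,\q^n$. With $\zeta_n=n!(n-1)!$, eq.~\eqref{z} gives
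\begin{equation}
\label{c}
c=\frac1{\zeta_n^2}\prod_f\prod_{j=0}^{n-1}(\mu_f-j)\qquad\text{or}\qquad
c=\frac1{\zeta_n^2}\prod_{j=1-n}^{n}(\mu+j)^2 .
\end{equation}

\subsubsection{Superpotential near the cut}

We will show that
\begin{equation}
\label{U2}
\W^{inst}=R-m-m\log\frac{m+R}{2m}+R^3B(m^2,\q)+H(m,\q),\qquad
R=\sqrt{m^2+4\kappa(\q)\,\q^n},
\end{equation}
where $\kappa$, $B$ and $H$ are holomorphic at the origin, $\kappa(0)=c$, and $R\to m$ as $\q\to0$. The first three terms are those of the $\mathbf{CP}^1$ model with the corrected K\"ahler parameter $\hat z=\kappa(\q)\q^n$. The exact branch points are $m=\pm2i\sqrt{\hat z}$.

The vacuum equation is $4\sigma^2-m^2=4zU$, where $U=U_1(\sigma)$ is holomorphic in $(\sigma,m^2,\q)$. Solving it for $m^2$ gives $m^2=4\sigma^2-4z\tilde U(\sigma,\q)$ with $\tilde U(0,0)=1$. As a function of $\sigma$, this has a nondegenerate critical point $\sigma_c=O(z)$. Denote the critical value by $-4\hat z$. Then
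\begin{equation}
\label{zhat}
\hat z=z\,U|_{\sigma=m=0}+O(z^2),\qquad m^2+4\hat z=4(\sigma-\sigma_c)^2\bigl(1+O(z)\bigr).
\end{equation}
Here $O(z)$ means $z$ times a holomorphic function. It follows that $R=2\sigma+O(z)$ is holomorphic in $(\sigma,\q)$, and $(R,\q)$ are coordinates on the space of solutions. We can write $2\sigma=R+4\hat z\chi(R,\q)$ with holomorphic $\chi$. Since $4\hat z=R^2-m^2$,
\begin{equation}
\label{factor}
2\sigma\pm m=(R\pm m)\bigl(1+(R\mp m)\chi\bigr).
\end{equation}

At the critical point,
\[
\cS=\frac m2\log\frac{2\sigma-m}{2\sigma+m}+2\sigma-\sigma\,\p_\sigma\Delta+\Delta .
\]
Substitute \eqref{factor}. The contribution of the factors containing $\chi$ is holomorphic and even in $m$, so it is a holomorphic function of $(R,\q)$. Any such function has the form $B_0(m^2,\q)+RB_1(m^2,\q)$. Therefore
\begin{equation}
\label{S2}
\cS=\frac m2\log\hat z-m\log\frac{m+R}2+B_0(m^2,\q)+R\,B_1(m^2,\q).
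\end{equation}
At fixed $\q\ne0$, criticality gives $d\cS=(\p_m\cS)\,dm$, and $\p_m\cS$ is finite because $2\sigma\ne\pm m$. At $R=0$ we have $dm/dR=R/m=0$, so $d\cS/dR=0$ there. By \eqref{S2} this means that $B_1=1$ when $m^2+4\hat z=0$. Hence $B_1=1+R^2B$ with holomorphic $B$. Subtracting $\W_{\Fl}(\sigma^0)=\frac m2\log z-L(m)$ and collecting the regular terms in $H$, we obtain \eqref{U2}.

\subsubsection{$g$-functions}

Put $F=-\W^{inst}$ and $X=\q^{n/2}/m$. The ansatz of \cite{GMS,BGPT} states that the terms of $F$ singular at $\nu=n$ have the form
\begin{equation}
\label{ansatz}
\sum_{k\ge1}\q^{\,k-1+n/2}\,g_k^{(n)}(X),\qquad g_k^{(n)}(X)=O(X).
\end{equation}
Using $m^2=\q^n/X^2$ we rewrite \eqref{U2} as
\begin{equation}
\label{FX}
\frac{F+H}{m}=\phi(\kappa X^2)-\frac{\q^n}{X^2}\,(1+4\kappa X^2)^{3/2}\,B\Bigl(\frac{\q^n}{X^2},\q\Bigr),
\end{equation}
where
\[
\phi(t)=\log\frac{1+\sqrt{1+4t}}2+1-\sqrt{1+4t},\qquad t\phi'(t)=\frac{1-\sqrt{1+4t}}2 .
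\]
The monomial $m\,\q^{k-1}X^{2p}$ is singular at $m=0$ exactly when $p\ge1$. This proves \eqref{ansatz}: the function $Xg_k^{(n)}$ consists of the positive powers of $X$ in the coefficient of $\q^{k-1}$ in \eqref{FX}. In particular,
\begin{equation}
g_1^{(n)}(X)=\phi(cX^2)/X .
\end{equation}

Let $k\ge2$, $\Sigma=\sqrt{1+4cX^2}$ and $d=\lfloor(k-1)/n\rfloor$. We expand \eqref{FX} in $\log(\kappa/c)=O(\q)$. The first term contributes a combination of $(t\p_t)^p\phi$ at $t=cX^2$, with $1\le p\le k-1$. Each of these is a constant plus $\Sigma^{5-2k}$ times a polynomial in $X^2$ of degree at most $k-2$. The second term contributes $X^{-2j}(t\p_t)^p\Sigma^3$ with $1\le j\le d$ and $p\le k-2$. Each of these is $X^{-2j}\Sigma^{5-2k}$ times a polynomial of degree at most $k-1$. Removing the powers $X^0,X^{-2},\dots,X^{-2d}$, we find
\begin{equation}
\label{gk}
g_k^{(n)}(X)=\frac{(1+4cX^2)^{\frac52-k}\,\mathsf{Q}_{k-2+d}(X^2)+\mathsf{P}_d(X^2)}{X^{2d+1}},\qquad d=\Bigl\lfloor\frac{k-1}n\Bigr\rfloor ,
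\end{equation}
where $\mathsf{Q}$ and $\mathsf{P}$ are polynomials whose degrees are bounded by their subscripts. The form proposed in \cite{GMS} and found in \cite{BGPT} is \eqref{gk} with $d$ replaced by $k-1$. It follows from \eqref{gk}, which is stronger for $n\ge2$. In Appendix~\ref{app:g} we compute $g_2^{(n)}$ in the pure theory for all $n\ge2$.

\subsection{$U(N)$ theory}

\subsubsection{Vacua}

Taking remainders in \eqref{vac} gives as many holomorphic equations as there are coefficients in $A_1,\dots,A_{l-1}$. At $\q=0$ they say that $A_s$ divides $A_{s+1}$. If also $m=0$, the only solution is $A_s=x^{N_s}$. Since this solution is isolated, the number of nearby solutions, counted with multiplicity, is the same for all small $(m,\q)$. At $\q=0$ and distinct $m_i$ the solutions are simple, and they correspond to nested subsets of $\{m_i\}$. So there are exactly
\begin{equation}
\label{count}
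\frac{N!}{k_1!\cdots k_l!}
\end{equation}
vacua. Since $\cS$ is symmetric in the $m_i$, they are the continuations of the instanton series at the points $a_i=\ta_i+m_{\pi(i)}$, $\pi\in S_N$.

These vacua form one smooth family. Divide with remainder, $A_{s+1}=P_{s+1}A_s+T_s$, and put $P_1=A_1$. The coefficients of the $P_s$ and $T_s$ are coordinates on the space of $(A_1,\dots,A_l)$, and \eqref{vac} reads $T_s=z_s\rem(U_sA_{s-1},A_s)$. By the implicit function theorem, the solutions near the origin form a connected manifold with coordinates $(P_1,\dots,P_l,\q)$. By \eqref{full} the energy
\begin{equation}
\label{E}
E=E_{cl}-\sum_{s<l}n_s\tr A_s-v
\end{equation}
is a holomorphic function on this manifold.

Consequently $E$ is a root of a monic polynomial of degree \eqref{count} whose coefficients are holomorphic in $(m,\q)$. It has no poles, and it can branch only where vacua collide. Moreover, for $\q\neq0$ a common root of $A_{s+1}$ and $A_s$ would by \eqref{vac} be a root of $A_{s-1}$, and so eventually of $A_0=1$. Thus no argument of $L$ in \eqref{WFl} vanishes, and the logarithmic singularities of the light $W$-boson modes are absent in every vacuum.

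\subsubsection{Level splitting}

Set $m=0$ and suppose that $\gamma=n_s/(k_s+k_{s+1})$ does not depend on $s$. Rescale $\sigma=\q^\gamma\hat\sigma$. As $\q\to0$, eqs.~\eqref{vac} tend to
\begin{equation}
\label{QH}
\hat A_{s+1}\equiv c_s\hat A_{s-1}\pmod{\hat A_s},\qquad c_s=z_s/\q^{n_s},\qquad \hat A_l=x^N .
\end{equation}
Up to the signs of the K\"ahler parameters, these are the relations of the quantum cohomology of $\Fl_{(k_1,\dots,k_l)}$ \cite{AS,Kim}. The counting argument above, with $U_s=1$, and homogeneity show that they have \eqref{count} solutions. These are isolated, so they persist at small $\q$ and account for all the vacua. Since $v-v|_{\sigma=0}=O(\q^{1+\gamma})$, eq.~\eqref{E} gives
\begin{equation}
\label{split}
E=E_0(\q)-\gamma\,\q^\gamma\Bigl(\sum_{s<l}(k_s+k_{s+1})\tr\hat A_s+o(1)\Bigr),
\end{equation}
where $E_0=E_{cl}-v|_{\sigma=0}$ is holomorphic and the same for all the levels. The sum in brackets represents the first Chern class of the flag variety. The splitting is thus given by the spectrum of quantum multiplication by this class.

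The condition on $\gamma$ always holds for $l=2$, when the target is a Grassmannian. Take the pure theory with $k$ of the $\ta_i$ equal to $0$ and the others equal to $n$. Then $c_1=(-1)^{N(n+1)+k+1}\zeta_n^{-N}$, and \eqref{QH} says that $\hat A_1$ divides $x^N-c_1$. The $\binom Nk$ levels are
\begin{equation}
\label{Gr}
E=E_0-\frac{\Lambda^{2n}}{\bigl((n-1)!\bigr)^2}\bigl(\omega_1+\dots+\omega_k+o(1)\bigr),
\end{equation}
where the $\omega_\alpha$ are distinct roots of $\omega^N=(-1)^{N(n+1)+k+1}$.

For $N=2$ this is the known leading width of the $n$-th Mathieu gap. For $n=1$ and any $N$ it agrees with first order perturbation theory for the Toda Hamiltonian $\frac12\sum\p_i^2-\Lambda^2\sum e^{x_i-x_{i+1}}$. Indeed, on the degenerate states $e^{\sum a_ix_i}$ with $a_i\in\{0,1\}$, the potential moves the $k$ zeros around a ring as hard-core particles. These are equivalent to free fermions with $\omega^N=(-1)^{k+1}$.

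\section{Generalizations}
\label{sec:gen}

The derivation of \eqref{main} rests on the form \eqref{dYj} of the saddle point equations and on the estimate \eqref{bound}. We now check these in three other situations.

\subsection{Partial resonances}

Let $\ta\in\mathbf{C}^N$ be arbitrary, with $\mu_f-\ta_i\notin\mathbf{Z}$, or with $\mu+\ta_i-\ta_{i'}\notin\mathbf{Z}$, for all $i,i'$. Divide the $\ta_i$ into classes modulo $\mathbf{Z}$. Each class has its own tower of levels $j\in\ta_i+\mathbf{Z}$, and $Y$ is the product of the contributions of the towers. The other towers add to \eqref{logY} terms of the same form, with $p$ in finitely many nonzero classes modulo $\mathbf{Z}$. So \eqref{bound} still holds for small enough $\rho$. We solve \eqref{fix} for all towers together, and the remaining steps are unchanged.

Thus \eqref{main} holds with $\W_{\Fl}$ replaced by a sum over the classes, and the target is a product of flag varieties. The K\"ahler parameters are still given by \eqref{z}, where $y_j$ and $M_j$ involve all $N$ of the $\ta_i$. If no difference $\ta_i-\ta_{i'}$ is a nonzero integer, there are no active levels. In that case $\W^{inst}=\Delta$ is holomorphic in $(a,\q)$ near $(\ta,0)$.

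\subsection{Light flavors}

Return to integer $\ta_i$, and let some masses be $\mu_f=\tilde\mu_f+\hat\mu_f$ with $\tilde\mu_f\in\mathbf{Z}$ and $\hat\mu_f$ small. Then $f_j$ with $j=\tilde\mu_f$ contains the factor $\hat\mu_f-x$, which does not affect \eqref{bound}. We omit this factor from $\varphi_j$ and $U_s$. If $h_s\le\tilde\mu_f<h_{s+1}$, it is restored in \eqref{U} by adding
\[
-\sum_\alpha L\bigl(\hat\mu_f-\sigma^{(s)}_\alpha\bigr)
\]
to $\W_{\Fl}$. This is one more chiral multiplet at the node $s$. Otherwise the factor does not appear explicitly in \eqref{U}, and nothing is added. The absence of zeros of $f_j$ was used once more, in the proof that $d\Theta=0$. There we now also take the roots of the $A_s$ different from the $\hat\mu_f$. So \eqref{main} holds for $m_i\ne\hat\mu_f$, with $\Delta$ holomorphic in $\hat\mu_f$ as well.

For example, take $U(2)$ with two flavors at $\hat\mu_f=0$ and $0\le\tilde\mu_f<n$. The vacuum equation becomes $4\sigma^2(1-zU)=m^2$. Its two solutions are holomorphic in $m$ and meet at $m=0$, so the gap closes to all orders in $\q$. This agrees with the condition for gap closure found in \cite{JP}.

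\subsection{Five-dimensional theory}

For the theory on a circle, each weight $w$ in $e(\mathcal{T})$ is replaced by $\sh w=\frac2\beta\sinh\frac{\beta w}2$. We assume $\operatorname{Re}\beta\ne0$, integer $\ta_i$, and masses outside $\mathbf{Z}+\frac{2\pi i}\beta\mathbf{Z}$. Appendix~\ref{app:saddle} applies with $L'=\log\sh$ in \eqref{YY}, the regular factors $\sh(w)/w$ being included in the series $I$. Since $\sh$ is odd, \eqref{dY} and \eqref{M} hold with $\sh$ applied to each linear factor.

We keep the polynomials $Q_j$ and the definitions \eqref{f}, so \eqref{dYj} is unchanged. The $f_j^0$ are bounded, because for large $j$ they have $2N$ factors $\sh$ in the denominator and at most $2N$ in the numerator. In \eqref{logY} we now have $G'_p=-\frac\beta2\coth\frac\beta2(x+p-\sigma)$, which is uniformly bounded for small $\rho$ because $\operatorname{Re}\beta\neq0$. There is also one bounded term with $j'=j$, coming from the factors $\sh(x-\sigma)/(x-\sigma)$.

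Hence \eqref{main} holds with the same two-dimensional superpotential \eqref{WFl}, and with $\sh$ applied to each factor of $y_j$ and $M_j$. The Kaluza--Klein modes only change $z_s$ and $\Delta$. Equations \eqref{U2}, \eqref{gk} and \eqref{count} follow as before, with $c=z_1/\q^n$.

\section{Conclusions}

We have shown that near any resonance the twisted superpotential of the $U(N)$ theory is exactly that of a deformed sigma model on a flag variety. The K\"ahler parameters are given by \eqref{z}, and the deformation is computed by the convergent iteration \eqref{fix} and the integral \eqref{Delta}. The poles of the instanton series arise from expanding a finitely branched function in $\q$. For $U(2)$ this gives the resummation ansatz for all $n$ and $k$.

The result is local. The neighborhood of $\q=0$ depends on the resonance and on the masses, so we say nothing about strong coupling or about the convergence of the sum over all resonances $n$. We have also excluded resonant values of the adjoint mass, such as the finite-gap points, where additional light fields connect distant levels of the quiver.

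Two further questions seem natural. The first is whether the solitons of the deformed flag model account for the decay of the $W$-boson modes at higher rank, as argued for $U(2)$ in \cite{GMS}. The second is whether a general gauge group $G$ leads in the same way to sigma models on $G/P$.

\appendix

\section{Saddle point formula}
\label{app:saddle}

Here we prove the statements of section~\ref{sec:saddle} by a standard Hamilton--Jacobi argument. Series of a similar type are studied in \cite{KS}.

The truncated diagrams are labeled by independent integers $p_\alpha=\lambda_{i,r}-\lambda_{i,r+1}\ge0$, where $\alpha=(i,r)$ and $0\le r<\bar r_i$. The variables $x_\alpha=\ep p_\alpha$ are related to $\xi-\xi^0$ by a unimodular linear map. By \eqref{K}, a term $\pm e^w$ of $\mathcal{K}$ with $w=w^0+\ep p$ contributes
\[
\prod_{t=1}^{p}(w^0+t\ep)^{\pm1}
\]
to $e(\mathcal{T})$, where $\prod_{t=1}^p$ means $1/\prod_{t=p+1}^0$ for $p<0$.

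Under our assumptions, the only weights with $w^0=0$ are the $x_\alpha$ themselves. They come from $-e^\hbar\mathcal{X}\mathcal{X}^*-e^\hbar\mathcal{X}\mathcal{B}^*$ and give the factors $1/(p_\alpha!\,\ep^{p_\alpha})$. For the other weights we extract $(w^0)^{\pm p}$ and expand $\log(1+t\ep/w^0)$. The sum $\ep\sum_{t=1}^p(t\ep)^k$ is a homogeneous polynomial of degree $k+1$ in $(\ep p,\ep)$, whose term free of the second argument is $(\ep p)^{k+1}/(k+1)$. Therefore
\begin{equation}
Z^{inst}=\sum_{p}\ \prod_\alpha\frac{u_\alpha^{p_\alpha}}{p_\alpha!\,\ep^{p_\alpha}}\ e^{I(\ep p,\ep)/\ep},\qquad
\Y=\sum_\alpha\bigl(x_\alpha\log u_\alpha-L(x_\alpha)\bigr)+I(x,0).
\end{equation}
Here $u_\alpha$ is a nonzero multiple of $\q^{r+1}$, the formal series $I(x,\ep)$ starts in total degree two, and $I(x,0)$ converges near $x=0$.

Treat the $u_\alpha$ as independent, replace $I$ by $\tau I$, and put $\mathcal{F}=\ep\log Z^{inst}$. The coefficient of each monomial in $u$ and $\ep^{\pm1}$ is a polynomial in $\tau$. We have
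\begin{equation}
\mathcal{F}\big|_{\tau=0}=\sum_\alpha u_\alpha,\qquad
\p_\tau\mathcal{F}=I\bigl(u\,\p_u\mathcal{F}+\ep\,u\,\p_u,\ \ep\bigr)\cdot1 .
\end{equation}
By induction on the power of $\tau$, the series $\mathcal{F}$ contains no negative powers of $\ep$. Its value at $\ep=0$ is the unique formal solution of $\p_\tau\mathcal{F}=I(u\,\p_u\mathcal{F},0)$ with this initial condition.

The critical point equations of $\Y$ are $x_\alpha=u_\alpha e^{\tau\p_\alpha I(x,0)}$, and they have a unique small solution, holomorphic in $u$. The critical value $\Y_*$ obeys $u_\alpha\p_{u_\alpha}\Y_*=x_\alpha$ and $\p_\tau\Y_*=I(x,0)$, and it equals $\sum u_\alpha$ at $\tau=0$. So it solves the same problem. Setting $\tau=1$ gives $\W^{inst}=\Y_*$ and \eqref{size}.

\section{The second $g$-function for pure $U(2)$}
\label{app:g}

Let $n\ge2$ and $\kappa=c\,(1+\kappa_1\q+\dots)$. By \eqref{zhat}, $\kappa_1$ is the derivative of $U_1(0)$ in $\q$ at $A_1=x$, $A_2=x^2$, $\q=0$. At this point
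\[
f_0=\frac1{(x-n)(x+1)(x+1-n)},\qquad f_n=\frac1{(x+n)(x+n+1)(x+1)},
\]
so that $\varphi_0=\frac1{n(n-1)}$ and $\varphi_n=\frac1{n(n+1)}$. To first order in $\q$, eq.~\eqref{fix} gives $\delta_0=\q\varphi_0$ and $\delta_n=\q\varphi_nx$, and the other $\delta_j$ vanish. Then $D_1(0)=1+\q f_0'(0)$ and $D_2(0)=1+\q f_n'(0)$, with
\[
f_0'(0)=\varphi_0\Bigl(\frac1{n-1}+\frac1n-1\Bigr),\qquad
f_n'(0)=-\varphi_n\Bigl(\frac1n+\frac1{n+1}+1\Bigr).
\]
The first order change of $\log\prod_{j=0}^{n-1}Y_j(0)Y_{j+1}(0)$ is a telescoping sum by \eqref{logY}. It equals
\[
\q\,\varphi_0\Bigl(\frac1{n-1}+\frac1n+1\Bigr)+\q\,\varphi_n\Bigl(\frac1n+\frac1{n+1}-1\Bigr).
\]
Inserting these in \eqref{U} we get
\[
\kappa_1=-2\varphi_0\Bigl(\frac1{n-1}+\frac1n\Bigr)-2\varphi_n\Bigl(\frac1n+\frac1{n+1}\Bigr)=-\frac{8n}{(n^2-1)^2}.
\]
The term with $B$ in \eqref{FX} does not contribute at this order, so
\begin{equation}
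g_2^{(n)}(X)=\frac{4n}{(n^2-1)^2}\,\frac{\sqrt{1+4X^2/\zeta_n^2}-1}{X},\qquad n\ge2 .
\end{equation}
For $n=2$ and $n=3$ the prefactor is $8/9$ and $3/16$. This reproduces the functions $g_2^{(2)}$ and $g_2^{(3)}$ which were extracted from the instanton series in Appendix A of \cite{GMS}.

\end{document}
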